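\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\sTr}{\mathrm{sTr}}
\newcommand{\HR}{\mathcal{H}_{\mathrm{R}}}
\newcommand{\HNS}{\mathcal{H}_{\mathrm{NS}}}

\begin{document}

\title[Partition functions that are not topological modular forms]{Local conformal field theories whose partition functions are not topological modular forms}
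\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a unitary, rational spin conformal field theory of central charges $(1,13)$ whose Ramond sector is a unitary module over the right-moving $\mathcal{N}=1$ Ramond algebra, and whose normalized partition function is $4\Delta$. The smallest positive multiple of $\Delta$ that comes from topological modular forms is $24\Delta$. Hence unitarity, locality of the field theory and supersymmetry on the circle do not suffice to produce a class in $\TMF$, either at the prime $2$ or at the prime $3$. After inverting $2$, every integral weakly holomorphic modular form of weight divisible by $4$ arises from such theories. The example has no supercurrent, so it does not contradict the fully extended supersymmetric conjecture of Stolz and Teichner. It shows that a proof of that conjecture has to use the locality of the supercharge itself.
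\end{abstract}

\maketitle

\section{Introduction and statement of results}

Following a proposal of Segal~\cite{Segal}, Stolz and Teichner conjecture that two-dimensional supersymmetric field theories are cocycles for the theory $\TMF$ of topological modular forms~\cite{ST04,ST11}. Berwick-Evans~\cite{BEChern} constructed the expected Chern character of such a cocycle from the partition function, and identified the integrality of this Chern character as the property that an actual field theory should supply. In this paper we ask which axioms of field theory can supply it.

The question is already nontrivial over a point. A spin conformal field theory $T$ with central charges $(c,\bar c)$ has a $\Z/2$-graded Ramond state space $\HR$. Its \emph{degree} is $n=2(\bar c-c)$, and its partition function and normalized partition function are
\begin{equation}\label{eq:Z}
Z_T=\sTr_{\HR}\big(q^{L_0-c/24}\,\bar q^{\bar L_0-\bar c/24}\big),\qquad \Phi_T=\eta^{n}Z_T.
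\end{equation}
When $T$ is supersymmetric, $\Phi_T$ belongs to the group $\MF_{n/2}$ of integral weakly holomorphic modular forms of weight $n/2$. The conjecture predicts that $\Phi_T$ lies in the image of the edge homomorphism $\pi_n\TMF\to\MF_{n/2}$. This image is known~\cite[Proposition~4.6]{Hopkins}, \cite{BR}. The part we need is
\begin{equation}\label{eq:image}
\mathrm{coker}\big(\pi_{24k}\TMF\to \MF_{12k}\big)\simeq \Z\big/\tfrac{24}{\gcd(24,k)},\qquad\text{generated by }\Delta^k.
\end{equation}

Supersymmetry enters the existing arguments for holomorphy and integrality through an odd square root $\bar G_0$ of $\bar L_0-\bar c/24$ on $\HR$; see~\cite[\S3.3]{ST04} and~\cite{BETorsion}. The divisibility~\eqref{eq:image} is expected to come from a second ingredient, \emph{locality}. Indeed, Stolz and Teichner expect locality to turn the $48$-periodicity of their Euclidean field theories into the $576$-periodicity of $\TMF$~\cite[Conjecture~1.17]{ST11}. In~\cite{ST04} the two ingredients appear separately: locality is formulated for ordinary conformal surfaces, and supersymmetry is a hypothesis about annuli. We show that the two ingredients, imposed separately, do not imply~\eqref{eq:image}. This remains so if one asks for the whole Ramond algebra in place of $\bar G_0$.

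\begin{defn}\label{defn:susy}
A \emph{Ramond supersymmetry} of a unitary spin conformal field theory of degree divisible by $8$ is a family of odd operators $\bar G_k$, $k\in\Z$, on the finite energy vectors of $\HR$ satisfying $\bar G_k^*=\bar G_{-k}$ and
\[
[\bar L_j,\bar G_k]=\big(\tfrac j2-k\big)\bar G_{j+k},\qquad \bar G_j\bar G_k+\bar G_k\bar G_j=2\bar L_{j+k}+\tfrac{\bar c}{3}\big(j^2-\tfrac14\big)\delta_{j+k,0},
\]
and commuting with the left-moving operators $L_j$ and with the CPT operator.
\end{defn}

Our example is a \emph{Narain theory}, that is, a theory of free bosons whose momenta form a unimodular lattice. We recall these theories and their locality properties in~\S\ref{sec:Narain}.

\begin{thm}\label{thm:main}
There is a rational Narain theory $T$ with central charges $(1,13)$ that admits a Ramond supersymmetry and has
\[
Z_T=4,\qquad \Phi_T=4\Delta.
\]
This modular form is not in the image of $\pi_{24}\TMF$, even after localizing at $2$ or at $3$.
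\end{thm}

Like every Narain theory, $T$ is unitary and has a unique vacuum.

\begin{cor}\label{cor:nomap}
There is no assignment of classes in $\pi_*\TMF$ to unitary, rational, local spin conformal field theories with Ramond supersymmetry whose composition with the edge homomorphism is the normalized partition function.
\end{cor}

At the prime $3$, nothing of the divisibility~\eqref{eq:image} survives.

\begin{thm}\label{thm:all}
Let $f\in\MF_{4k}$ with $k\in\Z$. For some $m\geq0$, the form $2^mf$ is the normalized partition function of a finite direct sum of unitary spin conformal field theories of degree $8k$ with Ramond supersymmetry. Each summand is a tensor product of rational Narain theories and holomorphic vertex operator superalgebras. If $f$ is holomorphic at the cusp, Narain theories suffice.
\end{thm}

\subsection{Locality of the supercharge}

In an $\mathcal{N}=(0,1)$ superconformal field theory, the operators $\bar G_k$ are the modes of a \emph{supercurrent}, a field of weight $(0,\frac32)$ that is local with respect to all other fields. Definition~\ref{defn:susy} does not ask for this, and our example does not have it.

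\begin{prop}\label{prop:nocurrent}
The theory $T$ of Theorem~\ref{thm:main} has no supercurrent.
\end{prop}

We therefore do not disprove~\cite[Conjecture~1.17]{ST11}, in which the supersymmetry is itself extended to points. The conclusion is a restriction on how that conjecture, or its consequence~\eqref{eq:image} for partition functions, can be proved. An argument may use every property of the underlying conformal field theory, together with the action of the Ramond algebra on $\HR$, and it still cannot reach~\eqref{eq:image}. It must use a further compatibility between the supercharge and the local fields. We also leave open exactly which powers of $2$ are needed in Theorem~\ref{thm:all}.

\subsection{Outline of the proof}

The construction has two steps.
\begin{enumerate}
\item[(i)] Reduce the existence of a Ramond supersymmetry on a Narain theory to a lower bound on the momenta in its Ramond sector.
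\item[(ii)] Find a lattice that satisfies the bound, and count the momenta that attain it.
\end{enumerate}
To state the results, let $\Gamma\subset\R^{l,r}$ be a unimodular lattice, and write $\sigma=(\sigma_L,\sigma_R)$ for the left- and right-moving parts of a vector. The momenta of the Ramond sector form a coset $\Sh(\Gamma)$ of $\Gamma$, and the grading of $\HR$ is given by a function $\varepsilon\colon\Sh(\Gamma)\to\{\pm1\}$; see~\S\ref{sec:Narain}.

\begin{prop}\label{prop:bound}
Let $\Gamma\subset\R^{l,r}$ be a rational unimodular lattice with $r\geq2$ and $r\equiv l\bmod 4$. Suppose that
\begin{equation}\label{eq:bound}
|\sigma_R|^2\geq r/12\qquad\text{for all }\sigma\in\Sh(\Gamma).
\end{equation}
Then the Narain theory $T_\Gamma$ admits a Ramond supersymmetry, and
\begin{equation}\label{eq:ground}
Z_{T_\Gamma}=\eta^{-l}\sum_{\sigma\in\Sh(\Gamma),\ |\sigma_R|^2=r/12}\varepsilon(\sigma)\,q^{|\sigma_L|^2/2}.
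\end{equation}
\end{prop}

\begin{prop}\label{prop:lattice}
There is a rational unimodular lattice $\Gamma\subset\R^{1,13}$ satisfying~\eqref{eq:bound} for which the sum in~\eqref{eq:ground} equals $4\eta$.
\end{prop}

In physical terms, step (ii) starts from the tensor product of the $\mathcal{N}=(2,2)$ minimal model of central charge $1$ with a right-moving copy of Duncan's supermoonshine theory~\cite{Duncan}. These have Witten indices $2$ and $24$. We take an orbifold by a group $\Z/12$ whose nontrivial elements have trace zero on the $24$ ground states of the second factor. This divides the index $48$ by $12$. The action on the second factor is anomalous, and we cancel the anomaly with a symmetry of the first factor that rotates its supercurrent. This destroys the supercurrent and lowers the energy of the first factor in the twisted sectors. The point of the calculation is that the second factor has an energy gap large enough to compensate.

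\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:all} from Propositions~\ref{prop:bound} and~\ref{prop:lattice}]
Let $T=T_\Gamma$ for the lattice of Proposition~\ref{prop:lattice}. By Proposition~\ref{prop:bound}, $T$ has a Ramond supersymmetry and $Z_T=4$. Its degree is $24$, so $\Phi_T=4\Delta$. By~\eqref{eq:image}, this form has order $6$ in the cokernel of the edge homomorphism. This proves Theorem~\ref{thm:main} and Corollary~\ref{cor:nomap}.

For Theorem~\ref{thm:all} we use two purely left-moving theories. For these $\bar c=0$, and $\bar G_k=0$ is a Ramond supersymmetry. The first is the Narain theory of the $E_8$ lattice, with $\Phi=c_4\Delta^{-1}$. The second is the holomorphic superconformal field theory of central charge $36$ and Witten index $8$ constructed by Gaiotto and Johnson-Freyd~\cite{GJF} as a finite orbifold of a lattice theory. Regarded as left-moving, it has $\Phi=8\Delta^{-3}$.

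A tensor product of theories with Ramond supersymmetry has the Ramond supersymmetry $\bar G_k\otimes1+1\otimes\bar G_k$, formed with the graded tensor product. Normalized partition functions multiply under tensor product and add under direct sum. They change sign when the grading of $\HR$ is reversed. The forms of weight divisible by $4$ are the elements of $\Z[c_4,\Delta^{\pm1}]$. Every monomial $c_4^i\Delta^j$ becomes, after multiplication by a power of $2$, a monomial in
\[
4\Delta,\qquad c_4\Delta^{-1},\qquad 8\Delta^{-3}.
\]
The last generator is not needed when $j\geq0$. The theorem follows.
\end{proof}

We close the outline by comparing with earlier work.

\begin{rmk}
The prediction~\eqref{eq:image} for holomorphic theories was put forward by Gaiotto and Johnson-Freyd~\cite{GJF} and by Lin and Pei~\cite{LinPei}. It has been checked in many examples, and Pei has constructed holomorphic superconformal theories of minimal index~\cite{Pei}. For holomorphic lattice theories it follows from a congruence of Borcherds~\cite[Theorem~12.1]{Borcherds}. Theorem~\ref{thm:main} shows that this congruence fails for lattices of indefinite signature, even when the partition function is holomorphic. Both of our building blocks, and the use of Euler's pentagonal number theorem in~\S\ref{sec:blocks}, appear in~\cite{GJF}.
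\end{rmk}

\begin{rmk}
Bae, Duan and Lee~\cite{BDL} observed that in a rational theory the bound $h\geq c/24$ in the Ramond sector forces the Ramond partition function to be constant. Lemma~\ref{lem:constant} is a version of their observation for lattices, and we include a proof. Asymmetric orbifolds in which bosons and fermions cancel without supersymmetry are familiar for spacetime supersymmetry in string theory~\cite{KKS,SSW}.
\end{rmk}

\begin{rmk}
Berwick-Evans~\cite{BETorsion} shows that the values of a field theory on Ramond supercylinders and supertori determine a class in a height one approximation $\mathrm{KO}_{\MF}$ of $\TMF$. He notes that extending the theory to points must lift this class to $\TMF$. Theorem~\ref{thm:main} shows that the lift can be obstructed when the underlying non-supersymmetric theory is a free field theory.
\end{rmk}

\subsection{Conventions}
We write $q=e^{2\pi i\tau}$ for $\tau\in\HH$, $\eta$ for the Dedekind function, $\Delta=\eta^{24}$, and $c_4$ for the Eisenstein series of weight $4$ with constant term $1$. Degrees are homotopical, so a theory of degree $n$ is compared with $\pi_n\TMF=\TMF^{-n}(\mathrm{pt})$. The space $\R^{l,r}=\R^l\oplus\R^r$ carries the bilinear form
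\[
\lambda\cdot\mu=\langle\lambda_R,\mu_R\rangle-\langle\lambda_L,\mu_L\rangle,
\]
where $\langle\,,\rangle$ and $|\ |$ denote the Euclidean inner product and norm. Unimodular lattices may be odd.

\section{Supersymmetry from the Ramond bound}

This section proves Proposition~\ref{prop:bound}. We first show that the bound~\eqref{eq:bound} forces bosons and fermions to cancel separately at each left-moving momentum. We then promote this cancellation to an action of the Ramond algebra.

\subsection{Narain theories}\label{sec:Narain}

The \emph{shadow} of an integral lattice $\Gamma$ is
\[
\Sh(\Gamma)=\{\sigma\in\Gamma\otimes\R\mid 2\,\sigma\cdot\lambda\equiv\lambda\cdot\lambda \bmod 2\ \text{ for all }\lambda\in\Gamma\}.
\]
Since $\lambda\mapsto\lambda\cdot\lambda\bmod2$ is additive, the shadow is a coset of the dual lattice $\Gamma^*$. It is stable under negation.

Let $\Gamma\subset\R^{l,r}$ be unimodular. A \emph{grading} is a function $\varepsilon\colon\Sh(\Gamma)\to\{\pm1\}$ with
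\[
\varepsilon(\sigma+\lambda)=(-1)^{\lambda\cdot\lambda}\varepsilon(\sigma),\qquad\lambda\in\Gamma.
\]
There are two gradings, differing by an overall sign. For $\lambda\in\R^{l,r}$, let $F_\lambda=F_{\lambda_L}\otimes\bar F_{\lambda_R}$ be the Fock space of $l$ left-moving and $r$ right-moving bosons with momentum $\lambda$. It is a unitary module over two commuting Virasoro algebras, with central charges $(l,r)$ and lowest weights $(|\lambda_L|^2/2,|\lambda_R|^2/2)$.

\begin{defn}
The \emph{Narain theory} $T_\Gamma$ has state spaces
\[
\HNS=\bigoplus_{\lambda\in\Gamma}F_\lambda,\qquad\HR=\bigoplus_{\sigma\in\Sh(\Gamma)}F_\sigma,
\]
graded by $(-1)^{\lambda\cdot\lambda}$ and by $\varepsilon(\sigma)$, respectively. We call $\Gamma$ and $T_\Gamma$ \emph{rational} if $\Gamma\cap\R^{0,r}$ has rank $r$.
\end{defn}

The fields of $T_\Gamma$ are the usual lattice vertex operators. The even sublattice of $\Gamma$ gives a unitary full vertex operator algebra satisfying the Osterwalder--Schrader axioms~\cite{AMT}, as well as a local conformal net on two-dimensional Minkowski space~\cite{AGT}. The remaining summands of $\HNS$ and $\HR$ are modules over this bosonic theory. This is the sense in which $T_\Gamma$ is local in Corollary~\ref{cor:nomap}.

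The CPT operator is an antiunitary map $\Theta$ of $\HR$ with $\Theta^2=\pm1$. It commutes with both Virasoro algebras and sends $F_\sigma$ to $F_{-\sigma}$. These are the only properties of $\Theta$ that we use.

The partition function~\eqref{eq:Z} is
\begin{equation}\label{eq:sectors}
Z_{T_\Gamma}=\sum_{p\in\R^l}\frac{q^{|p|^2/2}}{\eta^l}\;\overline{s_p(\tau)},\qquad s_p=\eta^{-r}\sum_{\sigma\in\Sh(\Gamma),\ \sigma_L=p}\varepsilon(\sigma)\,q^{|\sigma_R|^2/2}.
\end{equation}

\subsection{Cancellation at fixed left-moving momentum}

\begin{lem}\label{lem:constant}
If $\Gamma$ is rational and satisfies~\eqref{eq:bound}, then every $s_p$ is a constant function.
\end{lem}

\begin{proof}
Let $K=\Gamma\cap\R^{0,r}$. This is a primitive sublattice of a unimodular lattice, so $\lambda\mapsto\lambda_R$ maps $\Gamma$ onto $K^*$. Hence $\sigma\mapsto\sigma_R$ maps $\Sh(\Gamma)$ onto $\Sh(K)$. In particular $|\nu|^2\geq r/12$ for all $\nu\in\Sh(K)$.

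For $\nu\in\Sh(K)$, put
\[
f_\nu=\eta^{-r}\sum_{\kappa\in K}(-1)^{|\kappa|^2}q^{|\nu+\kappa|^2/2}.
\]
Up to sign, $f_\nu$ depends only on the class of $\nu$ modulo $K$. The vectors $\sigma\in\Sh(\Gamma)$ with $\sigma_L=p$ form a coset of $K$, if there are any. So each $s_p$ is zero or is one of the functions $\pm f_\nu$.

We have $|\nu+\kappa|^2/2\equiv|\nu|^2/2\bmod\Z$, so $\tau\mapsto\tau+1$ multiplies $f_\nu$ by a root of unity. We also have $(-1)^{|\kappa|^2}=e^{2\pi i\langle\kappa,\nu\rangle}$, so Poisson summation gives
\[
f_\nu(-1/\tau)=|K^*/K|^{-1/2}\sum_{\mu\in\Sh(K)/K}e^{2\pi i\langle\mu,\nu\rangle}f_\mu(\tau).
\]
By orthogonality of the characters of $K^*/K$, the matrix in this formula is unitary. Therefore
\[
U=\sum_{\nu\in\Sh(K)/K}|f_\nu|^2
\]
is an $\SL_2(\Z)$-invariant subharmonic function on $\HH$.

The bound on $\nu$ says that no $f_\nu$ contains a negative power of $q$. Hence $U$ is bounded on the standard fundamental domain. Via the $j$-function, it descends to a bounded continuous function on $\C$ that is subharmonic away from two points, and hence everywhere. A bounded subharmonic function on $\C$ is constant. Thus
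\[
0=\partial_\tau\partial_{\bar\tau}U=\sum_\nu|f_\nu'|^2,
\]
and every $f_\nu$ is constant.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:bound}}

By Lemma~\ref{lem:constant}, each $s_p$ equals its coefficient of $q^0$. By~\eqref{eq:bound}, this coefficient is the sum of $\varepsilon(\sigma)$ over the vectors with $\sigma_L=p$ and $|\sigma_R|^2=r/12$. Substituting into~\eqref{eq:sectors} gives~\eqref{eq:ground}.

To construct the operators $\bar G_k$ we use two standard facts. Characters and supercharacters will mean traces and supertraces of $q^{\bar L_0-r/24}$. Put
\[
P=\prod_{j\geq1}\frac{1+q^j}{1-q^j}.
\]
\begin{enumerate}
\item[(a)] For central charge $r>1$ and lowest weight $h>0$, the Virasoro Verma module is irreducible and unitary~\cite{KR}. Consequently, a unitary Virasoro module with positive weights and finite-dimensional weight spaces is determined up to unitary equivalence by its character.
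\item[(b)] For central charge $r>3/2$ and $t\geq0$, the Ramond algebra has a unitary $\Z/2$-graded module $R_t$ of lowest weight $r/24+t$, as follows~\cite{FQS,IK}. For $t>0$, it has character $2q^tP$ and supercharacter $0$. For $t=0$, it has character $P$ and supercharacter $1$. These are the Verma modules, where for $t=0$ one induces from a line annihilated by $\bar G_0$.
\end{enumerate}

First we cut $\HR$ in half. By~\eqref{eq:bound}, the shadow does not contain $0$. For $\sigma\in\Sh(\Gamma)$, the vector $2\sigma\in\Gamma$ is characteristic, so its norm is congruent to $r-l$ modulo $8$. This norm is therefore even. It follows that $\varepsilon(-\sigma)=\varepsilon(\sigma)$ and that $\Theta$ is an even operator.

Order $\R^{l,r}$ lexicographically, with the left-moving coordinates first. Then
\[
\HR=\mathcal{H}^+\oplus\Theta\mathcal{H}^+,\qquad\mathcal{H}^+=\bigoplus_{p\geq0}F_p\otimes M_p,\qquad M_p=\bigoplus_{\sigma>0,\ \sigma_L=p}\bar F_{\sigma_R},
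\]
where $F_p$ is even and $M_p$ is graded by $\varepsilon$. The supercharacter of $M_p$ is $s_p$ if $p>0$, and $s_0/2$ if $p=0$. In both cases it is a constant.

Next we compare $M_p$ with a sum of the modules $R_t$. Its character satisfies
\[
\frac{\mathrm{ch}\,M_p}{P}=\Bigg(\sum_{\sigma>0,\ \sigma_L=p}q^{|\sigma_R|^2/2-r/24}\Bigg)\prod_{j\geq1}\frac{1}{(1-q^j)^{r-2}(1-q^{2j})}=\sum_{t\geq0}a_tq^t.
\]
The exponents are nonnegative by~\eqref{eq:bound}, and the $a_t$ are nonnegative integers because $r\geq2$. Modulo $2$, the character of $M_p$ equals its supercharacter, which is constant, and $P\equiv1$. Hence $a_t$ is even for $t>0$. Write $a_0=a_0^++a_0^-$, where $a_0^+$ and $a_0^-$ are the dimensions of the even and odd parts of $M_p$ in weight $r/24$. The supercharacter of $M_p$ is then $a_0^+-a_0^-$.

Let $\Pi$ denote parity reversal. By (b), the unitary Ramond module
\[
N_p=R_0^{\oplus a_0^+}\oplus(\Pi R_0)^{\oplus a_0^-}\oplus\bigoplus_{t>0}R_t^{\oplus a_t/2}
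\]
has the same character and the same supercharacter as $M_p$. Apply (a) to the even parts and to the odd parts. This gives an even unitary isomorphism $M_p\simeq N_p$ of Virasoro modules.

Transport the operators $\bar G_k$ from $N_p$ to $M_p$, and let them act on $F_p\otimes M_p$ through the second factor. This defines them on $\mathcal{H}^+$. Define them on $\Theta\mathcal{H}^+$ by conjugating with $\Theta$. The relations in Definition~\ref{defn:susy} have real coefficients, so they hold on all of $\HR$. The resulting operators commute with the $L_j$ and with $\Theta$. This proves Proposition~\ref{prop:bound}.\qed

\section{A lattice of signature $(1,13)$}

This section proves Propositions~\ref{prop:lattice} and~\ref{prop:nocurrent}. The lattice is a neighbor, in the sense of Kneser, of an orthogonal sum of two well-known lattices.

\subsection{Neighbors and their shadows}

\begin{lem}\label{lem:neighbor}
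Let $\Lambda\subset\R^{l,r}$ be unimodular, and let $u\in\Lambda\otimes\mathbb{Q}$ satisfy $u\cdot u=1$. Put
\[
\Lambda_u=\{\lambda\in\Lambda\mid\lambda\cdot u\in\Z\},\qquad\Gamma=\Lambda_u+\Z u.
\]
Then $\Gamma$ is unimodular, it is rational if $\Lambda$ is, and
\begin{equation}\label{eq:shadow}
\Sh(\Gamma)=\{\sigma+au\mid\sigma\in\Sh(\Lambda),\ \sigma\cdot u\in\Z+\tfrac12,\ a\in\Z\}.
\end{equation}
Given a grading of $\Sh(\Lambda)$, there is a grading of $\Sh(\Gamma)$ that agrees with it on the vectors with $a=0$.
\end{lem}

\begin{proof}
We have $\Lambda_u=(\Lambda+\Z u)^*$, so $\Lambda_u^*=\Lambda+\Z u$. Hence
\[
\Gamma^*=\{\mu\in\Lambda+\Z u\mid\mu\cdot u\in\Z\}=\Lambda_u+\Z u=\Gamma.
\]
Rationality depends only on the rational span of a lattice, so it passes from $\Lambda$ to $\Gamma$.

A vector lies in $\Sh(\Gamma)$ exactly when it lies in $\Sh(\Lambda_u)=\Sh(\Lambda)+\Z u$ and its product with $u$ lies in $\Z+\frac12$. This is~\eqref{eq:shadow}. Two vectors with $a=0$ differ by an element of $\Lambda_u\subset\Lambda\cap\Gamma$. So their relative parity is the same for $\Lambda$ and for $\Gamma$.
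\end{proof}

\subsection{The two building blocks}\label{sec:blocks}

The first lattice is
\[
\Lambda_1=\big\{(j,k)/\sqrt3\ \big|\ j,k\in\Z,\ j\equiv k\bmod3\big\}\subset\R^{1,1}.
\]
It has the orthogonal basis $e=(-1,2)/\sqrt3$, $e'=(2,-1)/\sqrt3$, with $e\cdot e=1$ and $e'\cdot e'=-1$. It is therefore unimodular. Its shadow is
\[
\Sh(\Lambda_1)=\tfrac12(e+e')+\Lambda_1=\big\{(m,m')/\sqrt{12}\ \big|\ m,m'\text{ odd},\ m\equiv m'\bmod6\big\},
\]
with grading $\varepsilon=(-1)^{(m+m')/2-1}$. Thus $|\sigma_R|^2\geq1/12$ on $\Sh(\Lambda_1)$. Equality holds for $(m,m')=\pm(6k+1,1)$ with $k\in\Z$, and these vectors have $\varepsilon=(-1)^k$. By Euler's pentagonal number theorem,
\begin{equation}\label{eq:Euler}
\sum_{\sigma\in\Sh(\Lambda_1),\ |\sigma_R|^2=1/12}\varepsilon(\sigma)\,q^{|\sigma_L|^2/2}=2\sum_{k\in\Z}(-1)^kq^{(6k+1)^2/24}=2\eta.
\end{equation}

The second lattice is the odd unimodular lattice
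\[
\Lambda_2=D_{12}\cup\big((\tfrac12,\dots,\tfrac12)+D_{12}\big)\subset\R^{0,12},
\]
where $D_{12}$ consists of the integer vectors with even coordinate sum. It has no vectors of norm $1$. Let $\delta_1,\dots,\delta_{12}$ be the standard basis of $\R^{12}$. Then
\[
\Sh(\Lambda_2)=\delta_1+\Lambda_2\subset\Z^{12}\cup(\Z+\tfrac12)^{12}.
\]
For $\lambda\in\Lambda_2$, the number $2\langle\delta_1,\lambda\rangle+|\lambda|^2$ is even. So every vector of the shadow has odd integral norm. The vectors of norm $1$ are the $24$ vectors $\pm\delta_i$. They are congruent modulo $D_{12}$, and we choose the grading for which they are all even.

Consider the vector
\[
x=\tfrac12(1,1,3,3,5,5,7,7,9,9,11,11).
\]
It differs from $(\frac12,\dots,\frac12)$ by an integer vector with coordinate sum $30$, so $x\in\Lambda_2$. It satisfies $|x|^2=143$, and it has the following property:
\begin{equation}\label{eq:equi}
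\text{the $24$ numbers $\pm x_i$ represent each class of $(\Z+\tfrac12)/12\Z$ exactly twice.}
\end{equation}

\begin{defn}\label{defn:Gamma}
Let $\Lambda=\Lambda_1\oplus\Lambda_2\subset\R^{1,13}$ and $u=(e+x)/12$, so that $u\cdot u=(1+143)/144=1$. Define $\Gamma=\Lambda_u+\Z u$.
\end{defn}

The lattice $\Lambda$ is rational and unimodular. By Lemma~\ref{lem:neighbor}, so is $\Gamma$.

\subsection{The gap in the twisted sectors}

\begin{lem}\label{lem:gap}
Let $1\leq a\leq6$ and $d=12/\gcd(a,12)$. Then every $y\in\Sh(\Lambda_2)$ satisfies
\[
\Big|y+\frac{a}{12}x\Big|^2\geq1+\frac{d-1}{d^2}.
\]
\end{lem}

\begin{proof}
Write $a/12=b/d$ and $z=bx/d$. Then $b=5$ if $a=5$, and $b=1$ otherwise. We combine a weaker inequality with a congruence.

We first claim that
\begin{equation}\label{eq:weak}
|y+z|^2\geq1-1/d^2\qquad\text{for all }y\in\Z^{12}\cup(\Z+\tfrac12)^{12}.
\end{equation}
By~\eqref{eq:equi}, the integers $\pm2bx_i$ are equidistributed over the odd classes modulo $2d$. Since $z_i=2bx_i/2d$, the squared distance from $z$ to $\Z^{12}$ is $12/(2d)^2$ times the mean of $t^2$, where $t$ runs over the least absolute residues of these classes. The squared distance to $(\Z+\frac12)^{12}$ is given by the same formula after adding $d$ to each class.

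If $d$ is even, both means equal $(d^2-1)/3$, and both squared distances equal $1-1/d^2$. If $d=3$, the means are $11/3$ and $8/3$, and the squared distances are $11/9$ and $8/9$. This proves~\eqref{eq:weak}.

Now let $y\in\Sh(\Lambda_2)$. Then $|y|^2$ is odd. The integer $2\langle y,x\rangle$ is odd as well, because $x\in\Lambda_2$ has odd norm. Moreover $b$ is odd, $143b^2\equiv-1\bmod24$, and $2d$ divides $24$. Hence
\[
d^2|y+z|^2=d^2|y|^2+bd\cdot2\langle y,x\rangle+143b^2\equiv d^2+d-1\mod 2d.
\]
By~\eqref{eq:weak}, this integer is at least $d^2-1$. It is therefore at least $d^2+d-1$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:lattice}}

Let $\Gamma$ be as in Definition~\ref{defn:Gamma}. Since $12u\in\Lambda$, equation~\eqref{eq:shadow} shows that every vector of $\Sh(\Gamma)$ has the form $\sigma+au$ with $|a|\leq6$, where
\begin{equation}\label{eq:condition}
\sigma=(\sigma_1,y)\in\Sh(\Lambda_1)\times\Sh(\Lambda_2),\qquad\sigma_1\cdot e+\langle y,x\rangle\equiv6\bmod12.
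\end{equation}
Writing $\sigma_1=(m,m')/\sqrt{12}$, we have
\begin{equation}\label{eq:norm}
|(\sigma+au)_R|^2=\frac{(3m'+a)^2}{108}+\Big|y+\frac{a}{12}x\Big|^2.
\end{equation}

Suppose first that $a\neq0$. We show that~\eqref{eq:norm} is strictly larger than $13/12$. After negating the vector, we may assume that $1\leq a\leq6$. For $a=2,3,4,6$, Lemma~\ref{lem:gap} bounds the second term of~\eqref{eq:norm} from below by
\[
1+\tfrac5{36},\qquad1+\tfrac3{16},\qquad1+\tfrac29,\qquad1+\tfrac14,
\]
respectively. Each of these exceeds $1+\frac1{12}$. For $a=1,5$, the integer $3m'+a$ is even and is not divisible by $3$. So the first term of~\eqref{eq:norm} is at least $4/108$. With Lemma~\ref{lem:gap}, the total is at least
\[
\frac1{27}+1+\frac{11}{144}=1+\frac{49}{432}>1+\frac{36}{432}=\frac{13}{12}.
\]

Now suppose that $a=0$. Then~\eqref{eq:norm} equals $m'^2/12+|y|^2\geq13/12$, with equality exactly when $m'=\pm1$ and $y=\pm\delta_i$ for some $i$. This proves~\eqref{eq:bound}.

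It remains to evaluate the sum in~\eqref{eq:ground}. Fix $\sigma_1\in\Sh(\Lambda_1)$ with $m'=\pm1$. Since $e$ has odd norm, $\sigma_1\cdot e\in\Z+\frac12$. By~\eqref{eq:equi}, exactly two of the $24$ vectors $y=\pm\delta_i$ satisfy the congruence in~\eqref{eq:condition}. For the grading of Lemma~\ref{lem:neighbor}, both resulting vectors of $\Sh(\Gamma)$ have parity $\varepsilon(\sigma_1)$. Both have the same left-moving momentum as $\sigma_1$. The sum in~\eqref{eq:ground} is therefore twice the sum in~\eqref{eq:Euler}, which gives $4\eta$. This proves Proposition~\ref{prop:lattice}.\qed

\begin{rmk}
In terms of theta functions, Propositions~\ref{prop:bound} and~\ref{prop:lattice} give the identity
\[
\sum_{\sigma\in\Sh(\Gamma)}\varepsilon(\sigma)\,q^{|\sigma_L|^2/2}\,\bar q^{|\sigma_R|^2/2}=4\,\eta(\tau)\,\overline{\eta(\tau)}^{\,13}.
\]
The lattice $\Gamma$ is odd, unimodular and indefinite, so it is abstractly isomorphic to $\Z^{1,13}$. Hence $T$ lies in the same Narain moduli space as the theory of one left-moving and thirteen right-moving complex free fermions.
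\end{rmk}

\subsection{The proof of Proposition~\ref{prop:nocurrent}}

A supercurrent is a vector $G\in\HNS$ of weight $(0,\frac32)$ with $G_{(0)}G=2\bar\omega$, where $\bar\omega$ is the right-moving conformal vector. The vectors of left-moving weight zero form the lattice vertex superalgebra of $K=\Gamma\cap\R^{0,13}$. We begin by computing $K$.

The left-moving part of a vector of $\Lambda$ lies in $\Z/\sqrt3$, while $u_L=-1/(12\sqrt3)$. So if $\lambda+au\in K$ with $\lambda\in\Lambda_u$, then $12$ divides $a$, and $\lambda+au\in\Lambda_u$. Since $(0,\sqrt3k)\cdot e=2k$, we obtain
\[
K=\big\{(0,\sqrt3k)+y\ \big|\ k\in\Z,\ y\in\Lambda_2,\ 2k+\langle y,x\rangle\equiv0\bmod12\big\}.
\]
Such a vector has norm $3k^2+|y|^2$. There are no vectors of norm $1$. A vector of norm $3$ has $k=0$, because $k=\pm1$, $y=0$ violates the congruence.

It follows that every vector $G$ of weight $(0,\frac32)$ is a linear combination of lowest weight vectors of Fock spaces $F_y$ with $y\in\Lambda_2$. Let $J$ be the right-moving current in the direction of $\Lambda_1$. Then $J_{(j)}G=0$ for all $j\geq0$, so $J_{(1)}(G_{(0)}G)=0$. On the other hand $J_{(1)}\bar\omega=J\neq0$. Hence $G_{(0)}G\neq2\bar\omega$.\qed

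\end{document}
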